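\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Pulsating fronts for nonlocal KPP equations]{A direct proof of the minimal speed theorem for periodic nonlocal KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coville, D\'avila and Mart\'inez proved that the periodic KPP equation
$$u_t=J*u-u+f(x,u),\qquad t\in\R,\ x\in\R^N,$$
has a pulsating front of speed $c$ in the direction $e$ exactly when $c\ge c_e^*$, provided that the zero state is unstable and has a principal eigenfunction. We give a short self-contained proof. It covers the minimal speed, the variational formula for $c_e^*$ and the Lipschitz regularity of the fronts. It uses no regularization of the equation, no limit in the speed and no result on spreading.
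\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlocal reaction-diffusion equation
\begin{equation}\label{eq}
u_t=J*u-u+f(x,u),\qquad t\in\R,\ x\in\R^N,
\end{equation}
in a periodic medium. Throughout, periodic means $\Z^N$-periodic in $x$, and $C_{per}$ is the space of continuous periodic functions with the uniform norm. Let $p\in C_{per}$ be a positive stationary solution and $e$ a unit vector. A \emph{pulsating front} connecting $0$ and $p$ with speed $c\in\R$ is an entire solution $u(x,t)=\psi(x\cdot e+ct,x)$ whose profile $\psi\ge0$ is bounded, Borel measurable and periodic, and satisfies
\begin{equation}\label{limits}
\lim_{s\to-\infty}\psi(s,x)=0,\qquad \lim_{s\to+\infty}\psi(s,x)=p(x)\qquad\text{uniformly in }x.
\end{equation}
By a solution we mean that, for each $x$, the function $u(x,\cdot)$ is Lipschitz and \eqref{eq} holds for almost every $t$. The fronts that we construct are classical solutions.

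For equations with local diffusion, pulsating fronts go back to Shigesada, Kawasaki and Teramoto \cite{SKT}. In the KPP case their speeds form a closed half-line, whose endpoint is determined by a family of periodic eigenvalue problems; see \cite{BH,BHR,W}. Two features set \eqref{eq} apart from this theory. Its solutions gain no regularity in $x$, and its linearization at $0$ may have no principal eigenfunction \cite{Cov,SZ1}.

We work under the hypotheses of Coville, D\'avila and Mart\'inez \cite{CDM}. The kernel satisfies
\begin{equation}\label{hypJ}
\left\{\begin{aligned}
&J\ge0,\quad \textstyle\int_{\R^N}J=1,\quad J(0)>0,\quad J(-z)=J(z),\\
&J\text{ is smooth and vanishes outside the unit ball.}
\end{aligned}\right.
\end{equation}
The nonlinearity $f\in C^3(\R^N\times[0,\infty))$ is periodic and
\begin{equation}\label{hypf}
\left\{\begin{aligned}
&f(x,0)=0,\quad u\mapsto f(x,u)/u\text{ is strictly decreasing on }(0,\infty),\\
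&f(x,u)\le0\text{ for }u\ge M,\text{ where $M>0$ is a constant.}
\end{aligned}\right.
\end{equation}
Finally, there are $\mu_0<0$ and a positive $\phi_0\in C_{per}$ such that
\begin{equation}\label{hypeig}
J*\phi_0-\phi_0+f_u(x,0)\phi_0+\mu_0\phi_0=0 .
\end{equation}

Put $J_\lambda(z)=J(z)e^{-\lambda z\cdot e}$. We show in Section~\ref{s:eig} that for every $\lambda\in\R$ there is exactly one number $\mu_\lambda$ for which
$$
J_\lambda*\phi-\phi+f_u(x,0)\phi+\mu_\lambda\phi=0
$$
has a positive solution in $C_{per}$. Define
\begin{equation}\label{cstar}
c_e^*=\inf_{\lambda>0}\frac{-\mu_\lambda}{\lambda}.
\end{equation}
Our purpose is to give a simple proof of the following result. It is the main theorem of \cite{CDM} (Theorem 1.2 there), stated together with the properties of the fronts.

\begin{theorem}\label{main}
Assume \eqref{hypJ}--\eqref{hypeig}. Then \eqref{eq} has a unique positive stationary solution $p\in C_{per}$. For every unit vector $e$ we have $c_e^*>0$, and the following hold.

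a) If $c\ge c_e^*$, there is a pulsating front connecting $0$ and $p$ with speed $c$. Its profile $\psi$ is positive, nondecreasing and $C^1$ in $s$. Both $\psi$ and $\log\psi$ are Lipschitz on $\R\times\R^N$.

b) If $c<c_e^*$, there is no pulsating front connecting $0$ and $p$ with speed $c$.
\end{theorem}

The proof also gives the behaviour of these fronts at both ends. For $c\ge c_e^*$, let $\lambda(c)$ be the least positive solution of $c\lambda=-\mu_\lambda$. Set $\omega(s)=1$ for $s>0$, and for $s\le0$ set
$$
\omega(s)=\begin{cases}e^{\lambda(c)s}&\text{if }c>c_e^*,\\ (1+|s|)e^{\lambda(c)s}&\text{if }c=c_e^*.\end{cases}
$$

\begin{theorem}\label{tails}
Let $\psi$ be the profile constructed in Theorem~\ref{main}.

a) There is $C>0$ such that
\begin{equation}\label{twosided}
C^{-1}\omega(s)\le\psi(s,x)\le C\omega(s)\qquad\text{on }\R\times\R^N .
\end{equation}

b) If $p\,f_u(x,p)<f(x,p)$ on $\R^N$, there are $C,\gamma>0$ such that $0\le p(x)-\psi(s,x)\le Ce^{-\gamma s}$ for $s\ge0$.
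\end{theorem}

Part a) sharpens the bound $\psi\le Ce^{\lambda s}$, $0<\lambda<\lambda(c)$, of \cite[Theorem 1.3]{CDM}. The condition in b) is implicit in \cite{CDM}, where the monotonicity in \eqref{hypf} is used in the form $uf_u<f$ (see the proof of Lemma 5.2 there). It plays no role in Theorem~\ref{main}.

The proof in \cite{CDM} adds two diffusion terms to the profile equation, truncates the domain, and then removes these three approximations in turn. The last limit rests on uniform resolvent, Laplace transform and $W^{1,p}$ estimates. Nonexistence is deduced from the spreading theorem of Shen and Zhang \cite{SZ1}. The other approaches known to us give parts of Theorem~\ref{main}. Shen and Zhang \cite{SZ2}, and Rawal, Shen and Zhang \cite{RSZ} in time periodic media, construct continuous fronts for $c>c_e^*$. Fang and Zhao \cite{FZ} reach the minimal speed through the abstract theory of monotone semiflows, when $N=1$ and the Lipschitz constant of $f$ in $u$ is less than $1$.

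We work with the equation itself at the given speed. The only outside results used, beyond elementary analysis, are the Fredholm alternative and the analytic implicit function theorem. Several of the ideas are known. Monotone iteration of an integral operator is a classical way to build waves \cite{Die,WZ}. For $c>c_e^*$ our barriers are variants of those of \cite{SZ2}, which is the closest earlier construction. At the minimal speed we differentiate the exponential solutions with respect to $\lambda$, as is done for local diffusion; see \cite{Ham,DDG}. Lim and Zlato\v s \cite[Lemma 4.1]{LZ} showed, for a one-dimensional Cauchy problem, that a Harnack-type bound leads to an estimate $|u_x|\le Cu$; see also \cite{SS}. Lemma~\ref{lip} is a version of their estimate for entire solutions. Reading the dispersion relation from the decay of a front is also a familiar idea \cite{CC,GH,Ham}. Our contribution is to combine these ideas so that all the approximations of \cite{CDM} become unnecessary, and to replace the spectral theory and the spreading theorem by the direct arguments of Propositions~\ref{eig} and~\ref{necessary}.

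\section{Scheme of the proof}

Write
$$
g(x,u)=\int_0^1f_u(x,\theta u)\,d\theta-1,\qquad a(x)=g(x,0)=f_u(x,0)-1 .
$$
The function $g$ is $C^2$, periodic and strictly decreasing in $u$, and \eqref{eq} reads
\begin{equation}\label{eqg}
u_t=J*u+u\,g(x,u).
\end{equation}
The function $u(x,t)=\psi(x\cdot e+ct,x)$ solves \eqref{eqg} if
\begin{equation}\label{profile}
c\psi_s=\M\psi+\psi\,g(x,\psi),\qquad 
\M\psi(s,x)=\int_{\R^N}J(z)\psi(s+z\cdot e,x+z)\,dz .
\end{equation}

In Section~\ref{s:eig} we continue the eigenfunction $\phi_0$ to an analytic family $\phi_\lambda$. In Section~\ref{s:con} we use the functions
$$
E_\lambda(s,x)=e^{\lambda s}\phi_\lambda(x)
$$
to build, for each $c\ge c_e^*$, a subsolution and a supersolution of \eqref{profile} that have the same order as $s\to-\infty$. Monotone iteration gives a measurable solution between them, and no compactness is needed. Since the two barriers are comparable, so are $u$ and $J*u$. In Section~\ref{s:lip} we show that the term $J*u$ then damps the spatial oscillations of $\log u$, which gives the Lipschitz bound. In Section~\ref{s:exp} we prove that any front has a decay rate $\Lambda\ge0$ with $c\Lambda\ge-\mu_\Lambda$, and this excludes $c<c_e^*$. Section~\ref{s:end} collects the results. The state $p$ appears there as the limit of the profile, so it needs no separate construction.

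The letter $C$ denotes positive constants that may change from line to line, and $Q=[0,1]^N$.

\section{The principal eigenvalue}\label{s:eig}

For $w\in C_{per}$ let
$$
L_\lambda w(x)=J_\lambda*w(x)+a(x)w(x)=\int_{\R^N}J(z)e^{\lambda z\cdot e}w(x+z)\,dz+a(x)w(x).
$$
We call $(k,\phi)\in\R\times C_{per}$ a \emph{principal pair} of $L_\lambda$ if $L_\lambda\phi=k\phi$, $\phi>0$ and $\int_Q\phi=1$. After normalizing $\phi_0$, hypothesis \eqref{hypeig} says that $(k_0,\phi_0)$ is a principal pair of $L_0$, where $k_0=-\mu_0>0$. Since $k_0-a=J*\phi_0/\phi_0>0$, we also have $k_0>\max a$.

\begin{proposition}\label{eig}
For every $\lambda\in\R$, the operator $L_\lambda$ has a unique principal pair $(k(\lambda),\phi_\lambda)$. This pair depends analytically on $\lambda$, and
\begin{equation}\label{kbounds}
k(\lambda)\ge k_0,\qquad \min a\le k(\lambda)-\int_{\R^N}J_\lambda\le\max a .
\end{equation}
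\end{proposition}

Thus $\mu_\lambda=-k(\lambda)$. The integral $\int J_\lambda=\int J(z)\cosh(\lambda z\cdot e)\,dz$ grows at least quadratically. By \eqref{kbounds}, the positive function $k(\lambda)/\lambda$ therefore tends to $+\infty$ at both ends of $(0,\infty)$. Hence \emph{the infimum in \eqref{cstar} is attained and $c_e^*>0$.}

The proof uses the following maximum principle.

\begin{lemma}\label{smp}
a) If $h\in C_{per}$, $h\ge0$ and $L_\lambda h\le kh$ for some $k\in\R$, then $h>0$ or $h\equiv0$.

b) If $(k,\phi)$ is a principal pair of $L_\lambda$ and $w\in C_{per}$ satisfies $L_\lambda w\ge kw$, then $w$ is a multiple of $\phi$.
\end{lemma}

\begin{proof}
If $h(x)=0$, then $J_\lambda*h(x)\le0$, so $h$ vanishes near $x$ because $J(0)>0$. The zero set of $h$ is thus open and closed, which proves a). For b), apply a) to $h=\max(w/\phi)\,\phi-w$, which has a zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{eig}]
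Given two principal pairs, apply Lemma~\ref{smp} b) with $w$ the eigenfunction of the larger eigenvalue. This proves uniqueness.

Next we check that any principal pair $(k,\phi)$ of $L_\lambda$ satisfies \eqref{kbounds}. The two-sided bound follows by evaluating $L_\lambda\phi=k\phi$ at a minimum and at a maximum of $\phi$. For the other bound, multiply the equation by $\phi_0^2/\phi$ and integrate:
$$
k\int_Q\phi_0^2=\int_Qa\phi_0^2+\int_Q\int_{\R^N}J(z)\phi_0(x)\phi_0(x+z)\,\rho(x,z)\,dz\,dx,
$$
where
$$
\rho(x,z)=e^{\lambda z\cdot e}\,\frac{\phi(x+z)\,\phi_0(x)}{\phi(x)\,\phi_0(x+z)} .
$$
The map $(x,z)\mapsto(x+z,-z)$ of $(\R^N/\Z^N)\times\R^N$ preserves the measure $J(z)\phi_0(x)\phi_0(x+z)\,dz\,dx$ and changes $\rho$ into $1/\rho$. We may therefore replace $\rho$ by $\frac12(\rho+1/\rho)\ge1$. This gives $k\int_Q\phi_0^2\ge\int_Q\phi_0L_0\phi_0$, that is, $k\ge k_0$.

Let $S$ be the set of $\lambda$ for which a principal pair exists. It contains $0$, so it suffices to show that it is closed and open.

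For $\lambda$ in a bounded subset of $S$, the eigenvalues are bounded and satisfy $k\ge k_0>\max a$. The functions $J_\lambda*\phi$ are bounded in $C^1$ by the normalization of $\phi$, and hence so are the functions $\phi=J_\lambda*\phi/(k-a)$. By the Arzel\`a--Ascoli theorem, at any limit point of $S$ there is an eigenfunction $\phi\ge0$ with $\int_Q\phi=1$. It is positive by Lemma~\ref{smp} a). So $S$ is closed.

Now consider the analytic map $G(\lambda,\phi,k)=(L_\lambda\phi-k\phi,\int_Q\phi-1)$ with values in $C_{per}\times\R$. At a principal pair, its derivative with respect to $(\phi,k)$ is
$$
(w,\tau)\mapsto\Big(L_\lambda w-kw-\tau\phi,\ \int_Qw\Big).
$$
This is a compact perturbation of the isomorphism $(w,\tau)\mapsto((a-k)w,\tau)$. It is also injective. Indeed, let $(w,\tau)$ be in its kernel, with $\tau\ge0$ after a change of sign. Then $w$ is a multiple of $\phi$ by Lemma~\ref{smp} b), so $\int_Qw=0$ gives $w=0$, and then $\tau=0$. By the Fredholm alternative the derivative is an isomorphism. The analytic implicit function theorem \cite[\S15]{Dei} states that, in this situation, the nearby zeros of $G$ form the graph of an analytic map $\lambda\mapsto(\phi,k)$. Positivity is an open condition in $C_{per}$, so these zeros are principal pairs. Thus $S$ is open and the dependence on $\lambda$ is analytic.
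\end{proof}

\begin{remark}
The identity $\int_Q\phi_{-\lambda}L_\lambda\phi_\lambda=\int_Q\phi_\lambda L_{-\lambda}\phi_{-\lambda}$ gives $k(\lambda)=k(-\lambda)$. Hence the sign of the exponent in $J_\lambda$ does not affect \eqref{cstar}.
\end{remark}

\section{Construction of a monotone profile}\label{s:con}

\begin{proposition}\label{exist}
Let $c\ge c_e^*$. Then \eqref{profile} has a periodic Borel solution $\psi$ which is nondecreasing and $C^1$ in $s$ and satisfies \eqref{twosided}.
\end{proposition}

\begin{proof}
\emph{Step 1: the linear equation.} Let $\NN w=cw_s-\M w-aw$. Then
\begin{equation}\label{disp}
\NN E_\lambda=d(\lambda)E_\lambda,\qquad d(\lambda)=c\lambda-k(\lambda).
\end{equation}
The analytic function $d$ is negative at $0$ and for large $\lambda$. It is nonnegative at the point where the infimum \eqref{cstar} is attained. So it has a least positive zero $\lambda_1=\lambda(c)$, and we can fix $\nu\in(\lambda_1,2\lambda_1)$ with $d(\nu)\ne0$. We choose two solutions $W$ and $Y$ of $\NN w=0$ as follows.

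If $c>c_e^*$, then $d$ is positive somewhere in $(0,\infty)$, so it has another zero $\lambda_2>\lambda_1$. We take $W=E_{\lambda_1}$ and $Y=E_{\lambda_2}$.

If $c=c_e^*$, then $d\le0$ on $(0,\infty)$, so $d'(\lambda_1)=0$. Differentiating \eqref{disp} gives $\NN\partial_\lambda E_\lambda=0$ at $\lambda=\lambda_1$. We take
$$
W=\big(K_0E_\lambda-\partial_\lambda E_\lambda\big)\big|_{\lambda=\lambda_1}
=e^{\lambda_1s}\big((K_0-s)\phi_\lambda-\partial_\lambda\phi_\lambda\big)\big|_{\lambda=\lambda_1},
\qquad Y=E_{\lambda_1},
$$
with $K_0$ so large that $W>0$ and $W_s=\lambda_1W-E_{\lambda_1}>0$ for $s\le0$.

From now on the two cases are treated together. On $\{s\le0\}$ the function $W$ is increasing in $s$ and lies between two positive multiples of $\omega$. Moreover $Y>0$, and $Y/W\to0$ uniformly as $s\to-\infty$. We multiply $W$ by a large constant, and then set
$$
V=W-KY-E_\nu/d(\nu)
$$
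with $K$ large, so that
\begin{equation}\label{strip}
W\ge M\quad\text{and}\quad V\le0\qquad\text{for }-1\le s\le0 .
\end{equation}
We have $\NN V=-E_\nu$. Since $\nu>\lambda_1$, the ratio $V/W$ tends to $1$ uniformly as $s\to-\infty$. Since also $\nu<2\lambda_1$, we obtain
\begin{equation}\label{Vbounds}
|V|\le C\min(W,M)\quad\text{and}\quad V^2\le CE_\nu\qquad\text{for }s\le0 .
\end{equation}

\emph{Step 2: a monotone operator.} Fix $\beta>0$ such that $F(x,u)=u(\beta+g(x,u))$ is nondecreasing in $u\in[0,M]$. Then $\beta+a\ge0$, $F(x,M)\le(\beta-1)M$, and for some constant $C_0$
\begin{equation}\label{Fbounds}
(\beta+a)u-C_0u^2\le F(x,u)\le(\beta+a)u\qquad\text{for }0\le u\le M .
\end{equation}
For periodic Borel functions $\psi:\R\times\R^N\to[0,M]$ define
$$
T\psi=R\big[\M\psi+F(x,\psi)\big],\qquad\text{where}\quad R[h](s,x)=\int_0^\infty e^{-\beta\tau}h(s-c\tau,x)\,d\tau .
$$
The operator $T$ preserves order, and $T0=0$, $TM\le M$. So it maps this class of functions into itself. It also preserves monotonicity in $s$. Since $c>0$, the value $R[h](s,x)$ depends only on $h$ to the left of $s$, and integration by parts gives $R[cw_s+\beta w]=w$ for $w=W$ and $w=V$.

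\emph{Step 3: barriers.} Set
$$
\overline\psi=\begin{cases}\min(W,M),&s\le0,\\ M,&s>0,\end{cases}
\qquad
\underline\psi=\begin{cases}\eps\max(V,0),&s\le0,\\ 0,&s>0.\end{cases}
$$
By \eqref{Vbounds} we can fix $\eps>0$ so small that $\underline\psi\le\overline\psi$, and $C_0\eps V^2\le E_\nu$ for $s\le0$. We claim that
\begin{equation}\label{barriers}
T\overline\psi\le\overline\psi,\qquad T\underline\psi\ge\underline\psi .
\end{equation}
We know that $T\overline\psi\le M$ and $T\underline\psi\ge0$ everywhere. By \eqref{strip}, this proves the claim for $s\ge-1$. For $s\le-1$, the operator $\M$ involves only values taken in $\{s\le0\}$, so \eqref{Fbounds} yields
\begin{align*}
\M\overline\psi+F(x,\overline\psi)&\le\M W+(\beta+a)W=cW_s+\beta W,\\
\M\underline\psi+F(x,\underline\psi)&\ge\eps\big(\M V+(\beta+a)V\big)-C_0\eps^2V^2\\
&=\eps(cV_s+\beta V)+\eps(E_\nu-C_0\eps V^2)\ \ge\ \eps(cV_s+\beta V).
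\end{align*}
Applying $R$, we get $T\overline\psi\le W$ and $T\underline\psi\ge\eps V$ for $s\le-1$. This proves \eqref{barriers}.

\emph{Step 4: iteration.} By \eqref{barriers}, the sequence $T^n\overline\psi$ decreases pointwise to a periodic Borel function $\psi$ with $\underline\psi\le\psi\le\overline\psi$. Like $\overline\psi$, it is nondecreasing in $s$. Dominated convergence gives $\psi=T\psi$. In particular $\psi$ is Lipschitz in $s$, uniformly in $x$. Hence $\M\psi+F(x,\psi)$ is continuous in $s$. Therefore $\psi=T\psi$ is $C^1$ in $s$ and satisfies $c\psi_s+\beta\psi=\M\psi+F(x,\psi)$ at every point. This is \eqref{profile}.

Finally, $\psi\le\overline\psi\le C\omega$. There is $s_0<0$ such that $\psi\ge\underline\psi\ge\eps W/2$ for $s\le s_0$. By monotonicity, $\psi\ge\frac\eps2\min_xW(s_0,x)>0$ for $s\ge s_0$. Since $\omega$ is bounded, \eqref{twosided} follows.
\end{proof}

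\section{Lipschitz estimate}\label{s:lip}

No continuity in $x$ is assumed in the next lemma.

\begin{lemma}\label{lip}
Let $u>0$ be a bounded Borel entire solution of \eqref{eqg} which is $C^1$ in $t$. Suppose that for some constant $A$
\begin{equation}\label{harnack}
u(y,t)\le Au(x,t)\qquad\text{whenever }|x-y|\le2,\ t\in\R .
\end{equation}
Then $\log u$ is Lipschitz on $\R^N\times\R$.
\end{lemma}

\begin{proof}
Let $h=J*u$. By \eqref{harnack} we have $A^{-1}u\le h\le Au$, so $(\log u)_t$ is bounded. Fix $x,y$ with $|x-y|\le1$, and omit $t$ from the notation. Again by \eqref{harnack},
$$
|h(y)-h(x)|\le\int_{|z-x|\le2}|J(y-z)-J(x-z)|\,u(z)\,dz\le C|x-y|\,u(x).
$$
The ratio $r(t)=u(y,t)/u(x,t)$ is at most $A$ and satisfies
$$
r'=-\frac{h(x)}{u(x)}(r-1)+\frac{h(y)-h(x)}{u(x)}+r\big[g(y,u(y))-g(x,u(x))\big].
$$
When $r\ge1$, we have $g(y,u(y))\le g(y,u(x))\le g(x,u(x))+C|x-y|$. Hence
$$
r'\le-A^{-1}(r-1)+C_1|x-y|\qquad\text{whenever }r\ge1,
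$$
with $C_1$ independent of $x$, $y$ and $t$. Suppose that $r(t_0)>1+AC_1|x-y|$ for some $t_0$. Then $r'$ is bounded above by a negative constant wherever $r\ge r(t_0)$. So $r(t)\to+\infty$ as $t\to-\infty$, which contradicts $r\le A$. Thus $\log r\le r-1\le AC_1|x-y|$ for all $t$. Exchanging $x$ and $y$ completes the proof.
\end{proof}

\section{Exponential bounds for arbitrary fronts}\label{s:exp}

In this section $u$ is any pulsating front, with any speed $c\in\R$, connecting $0$ and a positive stationary solution $p\in C_{per}$. We regard $s=x\cdot e+ct$ as a function of $(x,t)$ and work in these variables, so that the case $c=0$ is included. Put $\ell=1+|c|$. On the set $\overline B_1(x)\times[t-1,t]$, the function $s$ differs from $s(x,t)$ by at most $\ell$. We use three times the following elementary fact, valid for Lipschitz $y$ and constants $\alpha,B\ge0$:
\begin{equation}\label{ode}
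y\ge0\ \text{ and }\ y'\ge\alpha-By\ \text{ on }[t-\tau,t]\quad\Longrightarrow\quad y(t)\ge\alpha\tau e^{-B\tau}.
\end{equation}

\begin{proposition}\label{necessary}
The decay rate
$$
\Lambda=\inf\Big\{\lambda\in\R:\ \inf_{\{s\le0\}}u\,e^{-\lambda s}>0\Big\}
$$
belongs to $[0,\infty)$ and satisfies $c\Lambda\ge k(\Lambda)$.
\end{proposition}

\begin{proof}
Since $u$ is bounded, $\Lambda\ge0$. Let $m(\sigma)=\inf_{\{s\ge\sigma\}}u$. This function is nondecreasing, and it is positive for large $\sigma$ by \eqref{limits}. Choose $\delta,\tau>0$ such that
$$
\theta=\int_{\{z\cdot e\ge2\delta\}}J(z)\,dz>0,\qquad |c|\tau\le\delta .
$$
If $s(x,t)\ge\sigma-\delta$, then $u_t\ge\theta m(\sigma)-Cu$ on $\{x\}\times[t-\tau,t]$. By \eqref{ode},
$$
m(\sigma-\delta)\ge\theta\tau e^{-C\tau}m(\sigma)\qquad\text{for all }\sigma\in\R .
$$
So $m$ is positive everywhere and decays at most exponentially at $-\infty$. Hence $\Lambda<\infty$.

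Suppose that $2\eta=k(\Lambda)-c\Lambda>0$. By \eqref{limits} there is $s_0\le0$ such that $g(x,u)\ge a(x)-\eta$ in $\{s\le s_0\}$. Let
$$
v=\frac{u}{e^{\Lambda s}\phi_\Lambda(x)},\qquad
P(x,z)=J(z)e^{\Lambda z\cdot e}\,\frac{\phi_\Lambda(x+z)}{\phi_\Lambda(x)} .
$$
Then $\int P(x,z)\,dz=k(\Lambda)-a(x)$, which is bounded by a constant $B$, and \eqref{eqg} gives
\begin{equation}\label{vineq}
v_t\ge\int_{\R^N}P(x,z)\big[v(x+z,t)-v(x,t)\big]dz+\eta v\qquad\text{in }\{s\le s_0\}.
\end{equation}
Fix $(x,t)$ with $\sigma=s(x,t)\le s_0-\ell$, and let $v_*$ be the infimum of $v$ over the slab $\{|s-\sigma|\le\ell\}$. By \eqref{vineq}, the function $y=v(x,\cdot)-v_*\ge0$ satisfies $y'\ge\eta v_*-By$ on $[t-1,t]$. Define $\gamma>0$ by $e^{\gamma\ell}=1+\eta e^{-B}$. Then \eqref{ode} gives $v(x,t)\ge e^{\gamma\ell}v_*$. The same inequality applies at every point of $\{s\le s_0-\ell\}$, so by induction
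$$
v(x,t)\ge e^{n\gamma\ell}\inf_{\{|s-\sigma|\le n\ell\}}v\qquad\text{as long as }\sigma+n\ell\le s_0 .
$$
Take the largest such integer $n$. Then $e^{n\gamma\ell}\ge C^{-1}e^{-\gamma\sigma}$, and the last slab lies in $\{2\sigma\le s\le0\}$. By the definition of $\Lambda$ we have $v\ge C^{-1}e^{\gamma s/4}$ in $\{s\le0\}$. Therefore
$$
v(x,t)\ge C^{-1}e^{-\gamma\sigma}e^{\gamma\sigma/2}=C^{-1}e^{-\gamma\sigma/2},
$$
with $C$ independent of $(x,t)$. This says that $u\ge C^{-1}e^{(\Lambda-\gamma/2)s}$ in $\{s\le s_0-\ell\}$. Since $m(s_0-\ell)>0$, the bound extends to $\{s\le0\}$ with a larger $C$. This contradicts the definition of $\Lambda$.
\end{proof}

The next result is needed only for Theorem~\ref{tails} b).

\begin{proposition}\label{top}
If $u\le p$ and $p\,f_u(x,p)<f(x,p)$ on $\R^N$, then $p-u\le Ce^{-\gamma s}$ in $\{s\ge0\}$ for some $C,\gamma>0$.
\end{proposition}

\begin{proof}
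Let $w=1-u/p\in[0,1]$ and $P(x,z)=J(z)p(x+z)/p(x)$. Then $\int P(x,z)\,dz=-g(x,p)$, which is bounded by a constant $B$, and
$$
w_t=\int_{\R^N}P(x,z)\big[w(x+z,t)-w(x,t)\big]dz-\frac up\big[g(x,u)-g(x,p)\big].
$$
The hypothesis on $f$ means that $g_u(x,p(x))<0$. By \eqref{limits}, there are $\eta>0$ and $s_0$ such that $\frac up[g(x,u)-g(x,p)]\ge\eta w$ in $\{s\ge s_0\}$. For $\sigma\ge s_0$ let $w^*(\sigma)=\sup_{\{s\ge\sigma\}}w$. If $s(x,t)\ge\sigma+\ell$, then $y=w^*(\sigma)-w(x,\cdot)\ge0$ satisfies $y'\ge\eta w^*(\sigma)-(B+\eta)y$ on $[t-1,t]$. By \eqref{ode},
$$
w^*(\sigma+\ell)\le(1-\eta e^{-B-\eta})\,w^*(\sigma),
$$
and the result follows by iteration.
\end{proof}

\section{Proof of the main theorem}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{s:eig} that $c_e^*>0$. Let $c\ge c_e^*$, let $\psi$ be given by Proposition~\ref{exist}, and set $u(x,t)=\psi(x\cdot e+ct,x)$. Since $\log\omega$ is Lipschitz, \eqref{twosided} implies \eqref{harnack}. By Lemma~\ref{lip}, the function
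$$
\log\psi(s,x)=\log u\Big(x,\frac{s-x\cdot e}{c}\Big)
$$
is Lipschitz. As $\psi$ is bounded, it is Lipschitz too.

By \eqref{twosided}, $\psi\to0$ uniformly as $s\to-\infty$. As $s\to+\infty$, the functions $\psi(s,\cdot)$ increase to a positive periodic Lipschitz function $p$, and the convergence is uniform by Dini's theorem. By \eqref{profile}, $c\psi_s$ converges to $J*p+p\,g(x,p)$. This limit is zero because $\psi$ is bounded. Thus $p$ is a stationary solution, and $u$ is a pulsating front connecting $0$ and $p$.

Let $q\in C_{per}$ be any positive stationary solution. If $\max q/p>1$, then at a point where this maximum is attained
$$
0=\frac{J*q}{q}+g(x,q)<\frac{J*p}{p}+g(x,p)=0,
$$
which is absurd. So $q\le p$, and $q=p$ by symmetry. In particular $p$ depends neither on $c$ nor on $e$. This proves the first assertion and a).

Conversely, suppose that there is a pulsating front with speed $c\in\R$. Proposition~\ref{necessary} gives $\Lambda\ge0$ with $c\Lambda\ge k(\Lambda)\ge k_0>0$. Hence $\Lambda>0$ and $c\ge k(\Lambda)/\Lambda\ge c_e^*$. This proves b).
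\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
Part a) is contained in Proposition~\ref{exist}. Since $\psi$ increases to $p$, part b) follows from Proposition~\ref{top}.
\end{proof}

\end{document}
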